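\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ev}{\mathrm{ev}}

\title[Configurations on projective spaces: a short computation]
{A short computation of the cohomology ring away from 2 of
configuration spaces on real projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a commutative ring in which $2$ is invertible. Gonz\'alez,
Guzm\'an-S\'aenz and Xicot\'encatl determined the $R$-cohomology ring
of the space of $k$ ordered distinct points in $\RP^n$. We give a
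short proof of their result. For odd $n$, the even-degree part of the
ring is identified with the cohomology of a Euclidean configuration
space by restriction to a disc. For even $n$, we use differences of
relative Euler classes on the antipodal orbit configuration space of
$S^n$. These classes are eigenvectors for the deck group, and their
relations are forced by degree and symmetry. The outcome is a
presentation, symmetric in the $k$ points, with two families of linear
relations and two families of monomial relations. We recover from it
the original generators, relations and additive basis. Punctured
projective spaces are treated as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and motivation}

This paper gives a short derivation of the cohomology ring, with $2$
inverted, of the ordered configuration spaces
\[
\Conf(M,k)=\{(x_0,\ldots,x_{k-1})\in M^k \mid x_i\neq x_j
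\text{ for } i\neq j\}
\]
when $M$ is a real projective space. We first recall what is known.

For Euclidean spaces the ring was found by Arnol'd and Cohen
\cite{Arnold,CLM}, using the fibrations of Fadell and Neuwirth
\cite{FN}. For oriented manifolds there is the spectral sequence of
Cohen and Taylor \cite{CT}, which is governed by the class of the
diagonal. Kriz and Totaro \cite{Kriz,Totaro} obtained the rational
cohomology ring for smooth complex projective varieties.

Even-dimensional real projective spaces are not orientable, and they
have been studied through the covering of $\Conf(\RP^n,k)$ by the
orbit configuration space
\[
\Conf_{\ZZ_2}(S^n,k)=\{(x_0,\ldots,x_{k-1})\in (S^n)^k \mid
x_i\neq\pm x_j \text{ for } i\neq j\}.
\]
This approach is due to Xicot\'encatl \cite{Xico}; the cohomology of
the covering space was also studied by Feichtner and Ziegler
\cite{FZ}. Gonz\'alez, Guzm\'an-S\'aenz and Xicot\'encatl \cite{GGX}
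corrected both works and completed the computation.

The proof in \cite{GGX} fixes one of the points and passes to
stereographic coordinates. The products of generators and the action
of the deck group are then found from the degrees of several dozen
explicit maps of spheres. After a spectral sequence argument and two
changes of basis, the ring of invariants is presented, for even $n$,
by a table of relations several pages long. Much of this work comes
from the choice of coordinates, which hides the symmetry among the
points. We use classes defined without such a choice.

\section{Main results and their context}\label{results}

Throughout, $n,k\geq2$, and cohomology has coefficients in a
commutative unital ring $R$ in which $2$ is invertible. The points of
a configuration are numbered from $0$.

\begin{thm}[{\cite[Theorem~2.1]{GGX}}]\label{odd}
For odd $n$ there is an isomorphism of graded $R$-algebras
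\[
H^*(\Conf(\RP^n,k))\cong\Lambda(\iota_n)\otimes
R[\mathcal C^+]/\mathcal K .
\]
Here $\iota_n$ is the pull-back of the generator of $H^n(\RP^n)$ under
the first coordinate, $\mathcal C^+$ consists of generators $C_{ij}$
of degree $n-1$ for $0<j<i<k$, and $\mathcal K$ is generated by
\begin{equation}\label{arnold}
C_{ij}^2\qquad\text{and}\qquad
C_{ri}C_{rj}-C_{ij}(C_{ri}-C_{rj})\quad(0<j<i<r<k).
\end{equation}
The monomials $C_{i_1j_1}\cdots C_{i_mj_m}$ with $i_1<\cdots<i_m$ form
a basis of the second factor.
\end{thm}

For even $n$, let $P_k$ be the following commutative $R$-algebra. It
has a generator $w^i_{abc}$ of degree $2n-2$ for any four distinct
indices $i,a,b,c\in\{0,\ldots,k-1\}$, alternating in $a,b,c$. The
relations, imposed whenever the symbols in them are defined, are
\begin{align}
w^i_{bcd}-w^i_{acd}+w^i_{abd}-w^i_{abc}&=0,\tag{R1}\label{R1}\\
w^a_{bcd}-w^b_{acd}+w^c_{abd}-w^d_{abc}&=0,\tag{R2}\label{R2}\\
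w^i_{abc}\,w^i_{abd}&=0,\tag{R3}\label{R3}\\
w^i_{jab}\,w^j_{iac}&=0.\tag{R4}\label{R4}
\end{align}
In particular, $c=d$ is allowed in \eqref{R3} and $b=c$ in \eqref{R4}.

To describe a basis we use the notation of \cite{GGX}. Let
$\mathcal E$ consist of the elements
\[
I^+_{r,i,j}=I_{r,i,j}=w^i_{0jr},\qquad
I^-_{r,i,j}=I_{r,i,-j}=w^j_{0ir}\qquad(0<j<i<r<k)
\]
and $I_{r,i,0}=w^0_{1ir}$ $(1<i<r<k)$. A product
$I_{r_1,i_1,j_1}\cdots I_{r_m,i_m,j_m}$ with $r_1<\cdots<r_m$ is
\emph{admissible} if
\begin{enumerate}[({A}1)]
\item the $2m$ numbers $i_1,r_1,\ldots,i_m,r_m$ are distinct;
\item $r_a<i_b$ whenever $j_a=j_b\leq0$ and $a<b$, and also whenever
$j_a>0$ and $j_b=-i_a$.
\end{enumerate}

\begin{thm}\label{even}
For even $n$ there is an isomorphism of graded $R$-algebras
\[
H^*(\Conf(\RP^n,k))\cong\Lambda(\omega)\otimes P_k,
\qquad\deg\omega=2n-1.
\]
The admissible products form a basis of $P_k$.
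\end{thm}

The generators $\mathcal E$ and the basis are those of
\cite[Theorem~7.11]{GGX}. The presentation
\eqref{R1}--\eqref{R4} appears to be new. It replaces the table of
relations in \cite[Lemma~7.9]{GGX}. We also derive that table, and so
obtain the even case in its original form.

\begin{cor}[{\cite[Theorem~2.2]{GGX}}]\label{table}
For even $n$, $H^*(\Conf(\RP^n,k))\cong\Lambda(\omega)\otimes
R[\mathcal E]/\mathcal J$, where $\mathcal J$ is generated by the
relations tabulated in \cite[Lemma~7.9]{GGX}.
\end{cor}

The same arguments give the rings for punctured projective spaces,
which were first computed in \cite[Section~8]{GGX}.

\begin{thm}\label{punctured}
For odd $n$, $H^*(\Conf(\RP^n-\star,k))\cong H^*(\Conf(\RR^n,k))$ as
graded $R$-algebras. For even $n$, $H^*(\Conf(\RP^n-\star,k))$ is the
graded-commutative $R$-algebra generated by classes
$\alpha_1,\ldots,\alpha_k$ of degree $n-1$ and by the generators
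$w^i_{abc}$ of $P_{k+1}$ with $i>0$. The relations are
\eqref{R1}--\eqref{R4}, with $w^0_{abc}$ read as
$\alpha_a\alpha_b+\alpha_b\alpha_c+\alpha_c\alpha_a$, together with
$(\alpha_i-\alpha_j)\,w^i_{0jc}=0$.
\end{thm}

Several ingredients come from earlier work. Passing to the covering
and taking invariants is the strategy of \cite{Xico,GGX}.
Diagonalizing the deck group, and pairing the factors of an invariant
monomial, are ideas from \cite{GGX}. Aguiar, Brauner and Reiner
\cite{ABR} use similar ideas for $\RP^2\times\RR$. The use of Thom
classes of diagonals goes back to \cite{CT,Kriz,Totaro}, and the
difference class of two nowhere zero sections is a classical object of
obstruction theory. Our classes for odd $n$ are analogues of the cyclic
sums used by Early and Reiner \cite{ER} for $S^3$. Brauner
\cite{Brauner} treats all the points on an equal footing for orbit
configurations in $S^1$ and $S^3$. The presentation of $P_k$ resembles
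the one found by Etingof, Henriques, Kamnitzer and Rains \cite{EHKR}
for the real moduli space of stable rational curves. Our contribution
is the choice of classes for even $n$, the derivation of their
relations from degree and symmetry, and the resulting presentation. No
result of \cite{Xico,FZ,GGX} is assumed.

\section{Proof methodology}\label{method}

We construct classes of degree $n-1$ as relative classes, and obtain a
basis by adding one point at a time. For odd $n$ this is done on
$\RP^n$ itself (Section~\ref{secodd}). For even $n$ it is done on the
covering space, whose relations come from configurations of three and
four points (Section~\ref{seccover}). Taking invariants then proves
Theorem~\ref{even} (Section~\ref{secinv}). Section~\ref{secpunct}
treats punctured spaces. Section~\ref{sectable} is needed only to match
Theorem~\ref{even} with the table in \cite{GGX}.

Besides Thom classes and the Gysin sequence, we use four standard
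results.

\begin{enumerate}[(a)]
\item \emph{Fadell--Neuwirth} \cite{FN}. For a connected manifold $M$
without boundary, forgetting the last point is a fiber bundle
$\Conf(M,r+1)\to\Conf(M,r)$.
\item \emph{Leray--Hirsch} \cite[Theorem~4D.1]{Hatcher}. If finitely
many classes on the total space of a fiber bundle restrict to a basis
of the cohomology of every fiber, then they form a basis of the
cohomology of the total space over that of the base.
\item \emph{Transfer} \cite[Section~3.G]{Hatcher}. If a finite group
$G$ of order invertible in $R$ acts freely on a manifold $X$, then
$H^*(X/G)\cong H^*(X)^G$.
\item \emph{Cohen} \cite{CLM}. For odd $n\geq3$, consider
configurations $(x_1,\ldots,x_{k-1})$ in $\RR^n$. For $j<i$, let
$A_{ij}$ be the pull-back of the generator of $H^{n-1}(\RR^n-0)$ under
$x_i-x_j$. The $A_{ij}$ generate $H^*(\Conf(\RR^n,k-1))$, with the
defining relations \eqref{arnold}. Their monomials with strictly
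increasing first indices form a basis.
\end{enumerate}

We also need one observation. Let $M$ be a closed oriented
$n$-manifold with the $R$-cohomology of $S^n$, and let
$O\subseteq M^k$. Since $H^{n-1}(M^k)=0$, the coboundary gives a
natural identification
\begin{equation}\label{kernel}
H^{n-1}(O)=\ker\bigl(H^n(M^k,O)\to H^n(M^k)\bigr).
\end{equation}
Consider the case of one factor, with $O=M-Z$ and $Z$ finite and
nonempty. Then $H^*(M,O)$ is free on the local orientation classes
$[z]$, $z\in Z$, and each of them maps to the generator of $H^n(M)$.
So the reduced cohomology of $M-Z$ is concentrated in degree $n-1$, and
\begin{equation}\label{fiber}
H^{n-1}(M-Z)=\Bigl\{\sum_{z\in Z}c_z[z]\Bigm|\sum_{z\in Z}c_z=0\Bigr\}.
\end{equation}

\section{The cohomology of $\Conf(\RP^n,k)$ for odd $n$}\label{secodd}

\begin{proof}[Proof of Theorem~\ref{odd}]
The manifold $M=\RP^n$ is orientable and has the $R$-cohomology of
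$S^n$. Let $\iota\in H^n(M)$ be the orientation class. Let
$\theta\in H^n(M^2,\Conf(M,2))$ be the Thom class of the diagonal,
normalized to restrict to $[y]$ on each slice $M\times\{y\}$. Its image
in $H^n(M^2)$ restricts to $\iota$ on a slice. On the diagonal it
restricts to the Euler class of $M$, which is zero. So this image is
$\iota\otimes1-1\otimes\iota$.

Let $t_{ij}\in H^n(M^k,\Conf(M,k))$ be the pull-back of $\theta$ under
$(x_i,x_j)$. The classes
\[
C_{ij}=t_{ij}-t_{i0}+t_{j0}\qquad(0<j<i<k)
\]
map to zero in $H^n(M^k)$, so by \eqref{kernel} they lie in
$H^{n-1}(\Conf(M,k))$. On the fiber $M-\{x_0,\ldots,x_{r-1}\}$ of
$\Conf(M,r+1)\to\Conf(M,r)$, the class $C_{rj}$ restricts to
$[x_j]-[x_0]$. These restrictions, for $0<j<r$, form a basis of
\eqref{fiber}. By Leray--Hirsch and induction, starting from
$\Conf(M,1)=M$, the monomials in the statement are a basis of
$H^*(\Conf(M,k))$ over $\Lambda(\iota_n)$. As $n$ is odd, they are an
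$R$-basis of the subring $H^{\ev}$ of even-degree classes, and
$H^*(\Conf(M,k))=\Lambda(\iota_n)\otimes H^{\ev}$.

Choose an oriented chart $\RR^n\subset M-\star$ and define
\[
\varphi\colon\Conf(\RR^n,k-1)\to\Conf(M,k),\qquad
(x_1,\ldots,x_{k-1})\mapsto(\star,x_1,\ldots,x_{k-1}).
\]
The same formula defines a map $(\RR^n)^{k-1}\to M^k$. Under the
resulting map of pairs, $t_{i0}$ pulls back to zero. For $0<j<i$, the
class $t_{ij}$ pulls back to the Thom class of $\{x_i=x_j\}$, which is
the coboundary of $A_{ij}$. Hence $\varphi^*C_{ij}=A_{ij}$. The ring
map $\varphi^*\colon H^{\ev}\to H^*(\Conf(\RR^n,k-1))$ therefore sends
a basis to a basis, and the theorem follows from (d).
\end{proof}

\section{The cohomology of $\Conf_{\ZZ_2}(S^n,k)$ for even $n$}
\label{seccover}

In this section and the next, $n$ is even. Write
$X_k=\Conf_{\ZZ_2}(S^n,k)$. The group $G=(\ZZ_2)^k$ acts freely on
$X_k$ with quotient $\Conf(\RP^n,k)$; its generator $\epsilon_i$
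negates $x_i$.

Orient $T_xS^n=x^\perp$ by the outward normal, and let $U$ be the Thom
class of $TS^n$. For $i\neq j$ consider the map
\[
s_{ij}\colon(S^n)^k\to TS^n,\qquad
s_{ij}(x)=\bigl(x_i,\;x_j-\langle x_i,x_j\rangle x_i\bigr).
\]
It meets the zero section exactly where $x_j=\pm x_i$, so it defines a
relative Euler class
\[
u_{ij}=s_{ij}^*U\in H^n((S^n)^k,X_k).
\]
The image of $u_{ij}$ in $H^n((S^n)^k)$ is the Euler class of $S^n$
pulled back under $x_i$, which does not depend on $j$. By
\eqref{kernel} we obtain classes
\[
v^i_{jl}=u_{ij}-u_{il}\in H^{n-1}(X_k)\qquad(i,j,l\text{ distinct}).
\]
They are natural with respect to forgetting and permuting points.

\begin{lem}\label{action}
The class $v^i_{jl}$ is negated by $\epsilon_i$ and fixed by
$\epsilon_m$ for $m\neq i$.
\end{lem}

\begin{proof}
It suffices to prove this for $u_{ij}$. Negating $x_i$ composes
$s_{ij}$ with $(x,\xi)\mapsto(-x,\xi)$, which reverses the orientation
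of the fibers. Negating $x_j$ composes $s_{ij}$ with
$(x,\xi)\mapsto(x,-\xi)$, which preserves it because $n$ is even. The
other points do not occur in $s_{ij}$.
\end{proof}

Let $V_i$ be the module of formal sums $\sum_{j\neq i}c_ju_{ij}$ with
$\sum c_j=0$, and put $V=\bigoplus_iV_i$. Let $G$ act on $V$ as in
Lemma~\ref{action}. Since $n-1$ is odd and $2$ is invertible, there is
an equivariant algebra map $\Lambda V\to H^*(X_k)$. Put
\[
e_{ij}=u_{ij}-u_{i0}\quad(i>0),\qquad e_{0j}=u_{0j}-u_{01}.
\]
Thus $e_{i0}=e_{01}=0$, the remaining $e_{ij}$ form a basis of $V$, and
$v^i_{jl}=e_{ij}-e_{il}$ in all cases. The \emph{level} of a basis
element $e_{ij}$ is $\max(i,j)$; it lies between $2$ and $k-1$. A
\emph{standard monomial} is a product of basis elements of strictly
increasing levels.

\begin{prop}\label{basis}
We have $H^*(X_2)=\Lambda(\omega)$ with $\omega$ invariant of degree
$2n-1$. The standard monomials form a basis of $H^*(X_k)$ over
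$\Lambda(\omega)$.
\end{prop}

\begin{proof}
The space $X_2$ deformation retracts onto the manifold of orthonormal
pairs, which is the unit tangent bundle of $S^n$. The Euler class is
twice a generator of $H^n(S^n)$, hence a generator. So the Gysin
sequence gives $H^*(X_2)=\Lambda(\omega)$, with $\omega$ the
orientation class of the unit tangent bundle. The map $\epsilon_1$ is
antipodal on each fiber $S^{n-1}$, so it has degree $1$. The same holds
for $\epsilon_0$, which is conjugate to $\epsilon_1$ by the exchange of
the two points.

For $r\geq2$, the projection $X_{r+1}\to X_r$ is a pull-back of
$\Conf(S^n,2r+1)\to\Conf(S^n,2r)$. It is thus a bundle, with fiber
$S^n-\{\pm x_0,\ldots,\pm x_{r-1}\}$. For $j<r$ put $p_j=[x_j]$ and
$q_j=[-x_j]$, and regard the maps $s_{ij}$ as functions of $x_r$ alone.
\begin{itemize}
\item The map $s_{rj}$ is the gradient field of the height function
$\langle\,\cdot\,,x_j\rangle$. It has a sink at $x_j$ and a source at
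$-x_j$, both of index $1$ as $n$ is even. So $u_{rj}$ restricts to
$p_j+q_j$.
\item The map $s_{jr}$ is the orthogonal projection
$S^n\to x_j^\perp$. It preserves orientation at $x_j$ and reverses it
at $-x_j$. So $u_{jr}$ restricts to $p_j-q_j$.
\item For $j,l<r$ the map $s_{jl}$ is a nonzero constant, so $u_{jl}$
restricts to zero.
\end{itemize}
The basis elements of level $r$ therefore restrict as follows:
\[
e_{jr}\mapsto p_j-q_j\quad(0\leq j<r),\qquad
e_{rj}\mapsto(p_j+q_j)-(p_0+q_0)\quad(0<j<r).
\]
Since $2$ is invertible, these form a basis of \eqref{fiber}. The claim
follows from Leray--Hirsch by induction.
\end{proof}

For distinct $i,a,b,c$ define
\begin{equation}\label{wdef}
w^i_{abc}=v^i_{ba}\,v^i_{ca}
=e_{ia}e_{ib}+e_{ib}e_{ic}+e_{ic}e_{ia}\in\Lambda^2V_i .
\end{equation}
This element is $G$-invariant. The second expression shows that it is
alternating in $a,b,c$ and satisfies \eqref{R1}.

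\begin{lem}\label{relations}
The relation \eqref{R2} holds in $H^*(X_k)$, and so does
\begin{equation}\label{three}
v^i_{jl}\,v^j_{il}=0\qquad(i,j,l\text{ distinct}).
\end{equation}
\end{lem}

\begin{proof}
The product in \eqref{three} is pulled back from $H^{2n-2}(X_3)$. This
group is zero, because by Proposition~\ref{basis} the cohomology of
$X_3$ lies in degrees $0$, $n-1$, $2n-1$ and $3n-2$.

By naturality it suffices to prove \eqref{R2} in $X_4$. Put
$z_i=w^i_{abc}$, where $(i,a,b,c)$ is an even permutation of
$(0,1,2,3)$. We must show that $z_0+z_1+z_2+z_3=0$. By
Proposition~\ref{basis} and Lemma~\ref{action}, $H^{2n-2}(X_4)^G$ has
the basis
\[
e_{02}e_{03}=z_0,\qquad -e_{12}e_{13}=z_1,\qquad e_{21}e_{23}=z_2 .
\]
So $z_3$ is a unique linear combination of $z_0,z_1,z_2$. An even
permutation of the four points permutes the $z_i$ accordingly. The
cycle $(0\,1\,2)$ shows that $z_3=c(z_0+z_1+z_2)$ for some $c\in R$.
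Applying $(0\,3)(1\,2)$ gives
\[
z_0=c(z_3+z_1+z_2)=c^2z_0+(c^2+c)(z_1+z_2).
\]
Hence $c^2=1$ and $c^2+c=0$, that is, $c=-1$.
\end{proof}

Let $Q_k$ be the quotient of $\Lambda V$ by the relations \eqref{R2}
and \eqref{three}.

\begin{prop}\label{cover}
The standard monomials form a basis of $Q_k$, and
$\Lambda(\omega)\otimes Q_k\to H^*(X_k)$ is an equivariant isomorphism
of algebras.
\end{prop}

\begin{proof}
By Proposition~\ref{basis} and Lemma~\ref{relations}, we need only show
that the standard monomials span $Q_k$. For distinct positive indices,
the following identities hold in $Q_k$:
\begin{align}
e_{ij}e_{ji}&=0,\label{q1}\\
e_{il}e_{0i}&=e_{il}e_{0l},\label{q2}\\
e_{il}e_{jl}&=e_{ij}e_{jl}+e_{il}e_{ji},\label{q3}\\
e_{li}e_{lj}&=e_{ji}e_{jl}-e_{ij}e_{il}
 -e_{0j}e_{0i}-e_{0i}e_{0l}+e_{0j}e_{0l}.\label{q4}
\end{align}
Indeed, \eqref{three} reads $(e_{ij}-e_{il})(e_{ji}-e_{jl})=0$. Its
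cases $l=0$ and $j=0$ are \eqref{q1} and \eqref{q2}. For positive
indices it then reduces to \eqref{q3}. Finally, \eqref{q4} is
\eqref{R2} for $(a,b,c,d)=(0,j,i,l)$.

Up to sign, the products of two different basis elements of level $r$
are
\[
e_{rj}e_{jr},\qquad e_{rj}e_{0r},\qquad e_{jr}e_{0r},\qquad
e_{ir}e_{jr},\qquad e_{ir}e_{rj},\qquad e_{ri}e_{rj},
\]
where $0<i,j<r$ and $i\neq j$. The first vanishes by \eqref{q1}. Each
of the others is a combination of products with a smaller sum of
levels. This follows from \eqref{q2} for the second and third, from
\eqref{q3} for the fourth and fifth (for the fifth, use the triple
$(i,r,j)$), and from \eqref{q4} for the last. Induction on the sum of
the levels finishes the proof.
\end{proof}

\section{$(\ZZ_2)^k$-invariants}\label{secinv}

Since $\epsilon_i$ negates $V_i$ and fixes the other summands of $V$,
\[
(\Lambda V)^G=\Lambda^{\ev}V_0\otimes\cdots\otimes\Lambda^{\ev}V_{k-1},
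\]
where $\Lambda^{\ev}$ denotes the sum of the even exterior powers.

\begin{lem}\label{evenext}
The commutative algebra $\Lambda^{\ev}V_i$ is presented by the
generators $w^i_{abc}$, alternating in $a,b,c$, and the relations
\eqref{R1} and \eqref{R3}.
\end{lem}

\begin{proof}
Relation \eqref{R3} holds in $\Lambda V_i$ because $v^i_{ba}$ is a
repeated factor. So the algebra $B$ with this presentation maps to
$\Lambda^{\ev}V_i$. Fix an index $o\neq i$ and put
$y_{ab}=w^i_{oab}=-y_{ba}$ in $B$. By \eqref{R1},
$w^i_{abc}=y_{ab}+y_{bc}+y_{ca}$ whenever $o\notin\{a,b,c\}$, so the
$y_{ab}$ generate $B$. Relation \eqref{R3} gives $y_{ab}y_{ac}=0$.
Using this to expand $w^i_{abc}w^i_{abd}=0$, we get
$y_{ac}y_{bd}=-y_{bc}y_{ad}$. A product of $y$'s is therefore
alternating in all its subscripts, and $B$ is spanned by the products
with strictly increasing subscripts. Since $y_{ab}$ maps to
$v^i_{ao}v^i_{bo}$, these products map to a basis of
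$\Lambda^{\ev}V_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{even}]
By transfer and Proposition~\ref{cover},
$H^*(\Conf(\RP^n,k))\cong\Lambda(\omega)\otimes Q_k^G$.

The ideal defining $Q_k$ is spanned by the elements $\rho\mu$, where
$\rho$ is the left side of \eqref{R2} or \eqref{three} and $\mu$ is a
product of basis elements of $V$. Each $\rho\mu$ is an eigenvector for
$G$. Averaging over $G$ shows that $Q_k^G$ is the quotient of
$(\Lambda V)^G$ by the span of the invariant ones.

If $\rho$ comes from \eqref{R2}, then $\rho\mu$ is invariant when $\mu$
is. If $\rho=v^i_{ja}v^j_{ia}$, invariance requires
$\mu=\pm\xi\eta\mu'$ with $\xi\in V_i$, $\eta\in V_j$ and $\mu'$
invariant. Now $V_i$ is spanned by the $v^i_{bj}$, and $V_j$ by the
$v^j_{ci}$. For these values of $\xi$ and $\eta$, the product
$\rho\xi\eta$ is zero or $\pm w^i_{jab}w^j_{iac}$. Hence $Q_k^G$ is the
quotient of $(\Lambda V)^G$ by \eqref{R2} and \eqref{R4}, and
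Lemma~\ref{evenext} gives $Q_k^G\cong P_k$.

A basis of $Q_k^G$ consists of the standard monomials in which each
first index $c$ occurs an even number of times. List the factors with
first index $c$ as $e_{ca_1},e_{ca_2},\ldots$ with $a_1<a_2<\cdots$,
and pair them consecutively. At most one $a_t$ is smaller than $c$,
since all such factors have level $c$. So every pair is one of
\[
e_{ij}e_{ir}=I^+_{r,i,j},\qquad e_{ji}e_{jr}=I^-_{r,i,j},\qquad
e_{0i}e_{0r}=I_{r,i,0}.
\]
In each case the two factors have levels $i$ and $r$. Thus, for a
product of elements of $\mathcal E$, condition (A1) says that it is a
standard monomial up to sign, and (A2) says that the pairing is the
consecutive one. The admissible products are therefore the invariant
standard monomials, up to sign.
\end{proof}

\section{Punctured real projective spaces}\label{secpunct}

\begin{proof}[Proof of Theorem~\ref{punctured}]
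Consider configurations $(x_0,\ldots,x_k)$ with $x_0$ held fixed. The
fibers in the inductions above, and the restrictions of our classes to
them, are unchanged. Only the initial space differs.

For odd $n$, the induction of Section~\ref{secodd} starts from a point.
So the monomials in the $C_{ij}$, $0<j<i\leq k$, with strictly
increasing first indices form a basis of $H^*(\Conf(\RP^n-\star,k))$.
As before, $\varphi^*$ carries them to the basis of
$H^*(\Conf(\RR^n,k))$.

For even $n$, let $F\subset X_{k+1}$ be the subspace on which $x_0$ is
fixed. The induction of Proposition~\ref{basis} starts from
$S^n-\{\pm x_0\}\simeq S^{n-1}$. Its cohomology is $\Lambda(\alpha)$,
and the antipodal map fixes $\alpha$ because $n$ is even. Hence
$H^*(F)\cong\Lambda(\alpha)\otimes Q_{k+1}$, and we need the invariants
under $\epsilon_1,\ldots,\epsilon_k$. Putting $\alpha_j=\alpha+e_{0j}$,
the invariants of $\Lambda(\alpha)\otimes\Lambda V$ are
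\[
\Lambda(\alpha_1,\ldots,\alpha_k)\otimes
\Lambda^{\ev}V_1\otimes\cdots\otimes\Lambda^{\ev}V_k,
\]
and $w^0_{abc}=\alpha_a\alpha_b+\alpha_b\alpha_c+\alpha_c\alpha_a$.
The argument of Section~\ref{secinv} applies with one change. The
relation $v^i_{0j}v^0_{ij}=0$ becomes invariant after multiplication by
a single factor from $V_i$, and this gives
$(\alpha_i-\alpha_j)w^i_{0jc}=0$.
\end{proof}

For even $n$ we also obtain a basis over $\Lambda(\alpha)$: the
standard monomials in which each positive first index occurs an even
number of times.

\section{The tabulated relations}\label{sectable}

The table in \cite[Lemma~7.9]{GGX} has five items. Items (1)--(3)
rewrite each product of two elements of $\mathcal E$ that violates (A1)
in terms of products satisfying (A1). Items (4) and (5) then enforce
(A2). We show that these rewriting rules present $P_k$.

\begin{proof}[Proof of Corollary~\ref{table}]
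By Theorem~\ref{even}, $\mathcal E$ is a basis of $P_k$ in degree
$2n-2$. The linear relations of $P_k$ thus only eliminate the other
generators, and the kernel of the surjection $R[\mathcal E]\to P_k$ is
generated by quadratic elements. Modulo $\mathcal J$, every quadratic
element is a combination of admissible products, and these are
independent in $P_k$. So the kernel equals $\mathcal J$ provided that
the entries of the table hold in $P_k=Q_k^G$.

To check this, write $[i;a,b]=e_{ia}e_{ib}$, and read $I_{r,1,0}$ as
zero. Each bracket with distinct positive entries is, up to sign,
either an $I^\pm$ or the left side of
\begin{equation}\label{T}
[r;i,j]=I^-_{r,i,j}-I^+_{r,i,j}+I_{r,j,0}-I_{r,i,0}-I_{i,j,0}
\qquad(j<i<r),
\end{equation}
which is \eqref{q4}. Multiplying \eqref{q3} by $e_{ix}e_{jy}$ gives
\begin{equation}\label{M}
[i;x,l]\,[j;y,l]=[i;x,j]\,[j;y,l]+[i;x,l]\,[j;y,i].
\end{equation}

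Items (4) and (5) follow from anticommutativity of the $e$'s. The
entries whose left side contains some $I_{r,i,0}$ follow from
anticommutativity and \eqref{q2}. The remaining entries with right side
zero involve at most four positive indices. They are pulled back from
$Q_5$, which has only three levels, so that any product of four $e$'s
vanishes there. This leaves three groups of entries. In each group one
computation covers all orderings of the indices. The printed entries
result from writing the brackets in terms of $\mathcal E$.

\emph{Item \textup{(3)(a)(i)}.} Anticommutativity gives the first of
the following identities, and each of the others is a single instance
of \eqref{M}:
\begin{align*}
I^+_{r,i,j}I^+_{s,i,b}&=-[i;j,b]\,I^-_{s,r,i},\\
I^-_{r,i,j}I^-_{s,i,b}&=[j;b,r]\,I^-_{s,i,b}+I^-_{r,i,j}\,[b;j,s],\\
I^+_{r,i,j}I^-_{s,i,b}&=(I^+_{r,i,j}-I^+_{r,i,b})\,[b;j,s],\\
I^-_{r,i,j}I^+_{s,i,b}&=[j;b,r]\,(I^+_{s,i,b}-I^+_{s,i,j}).
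\end{align*}

\emph{Item \textup{(2)(a)(i)}.} Write $Y=I^\pm_{r,i,j}=[c;x,r]$, where
$\{c,x\}=\{i,j\}$. By \eqref{M},
\[
YI^+_{s,r,b}=[c;x,b]\,(I^+_{s,r,b}-I^+_{s,r,c}),\qquad
YI^-_{s,r,b}=[c;x,b]\,I^-_{s,r,b}+Y[b;c,s].
\]
When $c=i>b$, the last term is rewritten by the third identity for
item (3).

\emph{Item \textup{(1)(a)(i)}.} Let $Y$ be as above and
$Z=I^\pm_{r,a,b}=[d;y,r]$, where $\{d,y\}=\{a,b\}$ and $a<i$. By
\eqref{M},
\[
YZ=[c;x,d]\,Z+Y[d;y,c].
\]
Suppose first that $c=i$. By \eqref{M} again, the second term equals
$(I^+_{r,i,j}-I^+_{r,i,d})[d;y,j]$. In the first term, expand
$[i;j,d]$ by \eqref{T} and replace $e_{0a}$ by $e_{0b}$ using
\eqref{q2}. Unless $d=b$ and $a<j$, also rewrite $[d;j,i]Z$ as
$-[d;j,y][d;i,r]$. Finally, for either value of $c$, the product
$[j;a,i]Z$ occurs when $d=a>j$. The fourth identity for item (3)
rewrites it as $[j;b,i](I^+_{r,a,b}-I^+_{r,a,j})$. This yields the
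twelve entries of the item.
\end{proof}

\end{document}
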